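\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\vc}{^{\mathrm{vc}}}
\newcommand{\lf}{\mathrm{lf}}
\DeclareMathOperator{\coker}{coker}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Duality for CM Complexes through Skeleta]{Duality for Cohen--Macaulay Complexes\\ through Induction on Skeleta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

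\begin{abstract}
We give a short proof of the duality theorem of Wade and Wasserman for locally Cohen--Macaulay complexes, including its relative and locally finite forms and its forms with (co)sheaf coefficients over any ring. The Cohen--Macaulay condition passes to skeleta, and we show that duality for one skeleton gives duality for the next. The inductive step needs only the Leibniz rule, the contractibility of a simplex, and the five lemma.
\end{abstract}

\maketitle

\section{Introduction}
An $n$-dimensional simplicial complex $X$ is \emph{locally Cohen--Macaulay} (locally CM) if all of its local homology lies in degree $n$. Triangulated manifolds are examples, and Wade and Wasserman \cite{WW} showed that Poincar\'e duality, in the form of a cap product with a fundamental class, extends to all locally finite, locally CM complexes. This larger class has a property that manifolds lack: it is closed under taking skeleta. In this paper we use that property to prove their theorem by induction on dimension.

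\subsection{Results}

\subsubsection{CM duality}
Write $h_n$ for the local homology sheaf of $X$ and $h^n$ for its local cohomology cosheaf. The absolute case of the theorem reads as follows.

\begin{thmA}[CM Duality, \cite{WW}]\label{thmA}
Let $X$ be a locally finite $n$-dimensional simplicial complex that is locally CM over a ring $R$. Capping with the fundamental class $[X]\in H_n^{\lf}(X;h^n)$ gives isomorphisms
\[
H^l_c(X;h_n)\xrightarrow{\cong}H_{n-l}(X;R)
\qquad\text{and}\qquad
H^l_c(X;R)\xrightarrow{\cong}H_{n-l}(X;h^n).
\]
\end{thmA}

\subsubsection{Pairs, supports and coefficients}
The complete CM Duality Theorem \cite[\S4.2.3]{WW} consists of eight isomorphisms, each of which also has a version with coefficients in a sheaf or cosheaf. All of these are cases of Theorem~\ref{main}, which is what we prove. Four of the eight come out under a weaker hypothesis than in \cite{WW}; see Remark~\ref{dictionary}.

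\subsection{A brief history: proofs of CM duality}

\subsubsection{Zeeman's double complex}
Zeeman \cite{Zeeman} related local and global homology using a double complex indexed by pairs of incident simplices, which McCrory \cite{McCrory} studied further, also in connection with cap products. Comparing the two spectral sequences of this double complex shows that the groups in Theorem~\ref{thmA} are isomorphic. Chenal \cite{Chenal} carries this out for cosheaves on regular CW complexes. Such isomorphisms are also instances of Verdier duality; see \cite{Curry,Yanagawa} for combinatorial accounts.

\subsubsection{Identifying the cap product}
These arguments leave a second task, which is to identify the isomorphism with the simplicial cap product. Wade and Wasserman contract the rows of the double complex, build from the contraction an operator that moves along the diagonals, and compute all of its powers. They then reach the remaining cases through a dual double complex, a colimit over finite subcomplexes, long exact sequences of pairs, and functors that transport coefficients. Li, Li, Liu and Nguyen \cite{LLLN}, working with finite complexes over finite fields of characteristic two, likewise first obtain an isomorphism from a resolution and its double complex, and afterwards express it as a cap product.

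\subsubsection{What is borrowed}
Our argument has only one stage, because the induction is about the cap product itself. It involves no total complex or spectral sequence, and no inverse map or chain homotopy is computed. The ingredients, however, are known. The groups in Equation~\eqref{regroup} are the terms of Zeeman's double complex and its dual, and Lemma~\ref{top} is a form of the exactness of its rows. The maps $\Phi_k$ and $\Psi_k$ below are, up to conventions, components of the maps $\mathfrak c$ and $\mathfrak c^\vee$ of \cite{WW}. That skeleta inherit the CM condition is standard in combinatorial commutative algebra (see \cite[Chapter 5]{BH}). Working along a resolution one step at a time is dimension shifting, as in proofs of de Rham's theorem going back to Weil \cite{Weil}, and a ladder of cap products commuting up to sign is familiar from the Mayer--Vietoris proof of Poincar\'e duality \cite[\S3.3]{Hatcher}. Our contribution is the observation that the Leibniz rule matches each dimension shift with the attachment of one layer of simplices.

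\subsection{A sketch of the proof}
Let $X^{(k)}$ be the $k$-skeleton of $X$, let $t_k$ be the top local homology sheaf of $X^{(k)}$, and let $c_k$ be the sheaf of local $k$-chains. The CM condition says that
\[
0\to t_k\to c_k\to t_{k-1}\to 0
\]
is exact for $k\leq n$. By the Leibniz rule, capping maps the resulting long exact sequence to that of the pair $(X^{(k)},X^{(k-1)})$:
\[
\begin{tikzcd}[column sep=small]
\cdots\arrow[r]&H_c^l(X;t_k)\arrow[r]\arrow[d]&H_c^l(X;c_k)\arrow[r]\arrow[d]&H_c^l(X;t_{k-1})\arrow[r]\arrow[d]&\cdots\\
\cdots\arrow[r]&H_{k-l}(X^{(k)})\arrow[r]&H_{k-l}(X^{(k)},X^{(k-1)})\arrow[r]&H_{k-l-1}(X^{(k-1)})\arrow[r]&\cdots
\end{tikzcd}
\]
The left and right maps are the duality maps of $X^{(k)}$ and $X^{(k-1)}$. The middle map is a sum, over the $k$-simplices, of the isomorphisms from the cohomology of a simplex to that of its last vertex. So the five lemma carries duality from $X^{(k-1)}$ to $X^{(k)}$.

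\subsection{Outline}
Section~\ref{setup} defines the complexes and cap products, and proves the Leibniz rule. Section~\ref{cm} restates the CM condition in terms of short exact sequences. Section~\ref{duality} contains the induction. From \cite{WW} we take definitions only.

\section{Combinatorial Sheaves and Cosheaves}\label{setup}
We fix notation for (co)homology in Section~\ref{homology}, describe local chains and cochains in Section~\ref{local}, and treat the cap product in Section~\ref{cap}.

\subsection{Sheaf cohomology and cosheaf homology}\label{homology}

\subsubsection{Simplicial complexes}
Throughout, $X$ is a locally finite simplicial complex of dimension $n$. It is \emph{oriented}: the vertices of each simplex are ordered, compatibly with passing to faces. We write $X_k$ for the set of $k$-simplices and $X^{(k)}$ for the $k$-skeleton; both are empty for $k<0$. A simplex $\alpha=[\alpha_0,\dots,\alpha_k]$ has front faces $\alpha_{\leq m}=[\alpha_0,\dots,\alpha_m]$ and back faces $\alpha_{\geq m}=[\alpha_m,\dots,\alpha_k]$. We set $[\beta:\alpha]=(-1)^i$ if $\beta$ is obtained from $\alpha$ by deleting $\alpha_i$, and sums involving this symbol run over such pairs only. We also regard a simplex as a subcomplex of $X$.

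\subsubsection{Sheaves and cosheaves}
Let $R$ be a ring, not necessarily commutative. Modules may be left modules, right modules or bimodules over $R$. A \emph{sheaf} $\F$ is a covariant functor from the face poset of $X$ to modules, with maps $\F(\sigma\leq\tau)$. A \emph{cosheaf} $\G$ is a contravariant one, with maps $\G(\tau\geq\sigma)$. A module is identified with the corresponding constant (co)sheaf.

\subsubsection{Chains, cochains and supports}
The symbol $\bigodot$ stands either for $\bigoplus$ throughout the paper or for $\prod$ throughout the paper. In both cases it is exact. Put
\begin{align*}
\bC^l(X;\F)&=\bigodot_{\sigma\in X_l}\F(\sigma),
&(\delta\psi)(\tau)&=\sum_\sigma[\sigma:\tau]\,\F(\sigma\leq\tau)\psi(\sigma),\\
\bC_m(X;\G)&=\bigodot_{\tau\in X_m}\G(\tau),
&(\partial a)(\sigma)&=\sum_\tau[\sigma:\tau]\,\G(\tau\geq\sigma)a(\tau).
\end{align*}
The resulting (co)homology $(\bH^*,\bH_*)$ is $(H^*_c,H_*)$ when $\bigodot=\bigoplus$, and $(H^*,H_*^{\lf})$ when $\bigodot=\prod$.

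For a pair $P=(L,K)$ of subcomplexes $K\subset L$, the complex $\bC^\bullet(P;\F)$ consists of the cochains on $L$ that vanish on $K$, and $\bC_\bullet(P;\G)=\bC_\bullet(L;\G)/\bC_\bullet(K;\G)$. Both are indexed by the set $L-K$ of simplices of $L$ not in $K$. Hence a sequence of (co)sheaves that is exact at each simplex of $L-K$ gives an exact sequence of these complexes. We abbreviate $P^{(k)}=(L^{(k)},K^{(k)})$ and $P\cap\alpha=(L\cap\alpha,K\cap\alpha)$.

\subsection{The local homology sheaf and the local cohomology cosheaf}\label{local}
Fix a cosheaf $\G$ and a sheaf $\F$. The \emph{local chains} and \emph{local cochains} at $\sigma$ are those of $X$ relative to the subcomplex of simplices not containing $\sigma$. They are the finite sums
\[
c_k(\sigma)=\bigoplus_{\alpha\in X_k,\ \alpha\geq\sigma}\G(\alpha),
\qquad
c^k(\sigma)=\bigoplus_{\alpha\in X_k,\ \alpha\geq\sigma}\F(\alpha).
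\]
We write $d$ for the differentials of both complexes. Coordinate projections make $c_\bullet$ a complex of sheaves, whose homology is the \emph{local homology sheaf} $h_*^\G$. Coordinate inclusions make $c^\bullet$ a complex of cosheaves, whose cohomology is the \emph{local cohomology cosheaf} $h^*_\F$. We omit $\G$ and $\F$ when they equal $R$. Define
\[
t_k=\ker(d\colon c_k\to c_{k-1}),\qquad t^k=\coker(d\colon c^{k-1}\to c^k).
\]
These are the top local homology and cohomology of $X^{(k)}$, extended by zero to $X$. In particular $t_n=h_n^\G$ and $t^n=h^n_\F$.

A (co)chain with coefficients in $c_k$ or $c^k$ has one coordinate for each pair $\sigma\leq\alpha$ with $\alpha\in X_k$. Every simplex occurs in finitely many such pairs, and the structure maps of $c_k$ and $c^k$ do not change $\alpha$. Sorting the coordinates by $\alpha$ therefore gives, for any pair $P$, identifications of complexes
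\begin{equation}\label{regroup}
\begin{split}
\bC^\bullet(P;c_k)&=\bigodot_{\alpha\in X_k}C^\bullet(P\cap\alpha;\G(\alpha)),\\
\bC_\bullet(P;c^k)&=\bigodot_{\alpha\in X_k}C_\bullet(P\cap\alpha;\F(\alpha)).
\end{split}
\end{equation}
On the right are ordinary simplicial (co)chains with constant coefficients. A subscript $\alpha$ will denote the $\alpha$-component.

\subsection{The cap product}\label{cap}

\subsubsection{Capping with one simplex}
For $\alpha\in X_k$ and an $l$-cochain $\psi$ on $\alpha$ with values in a module $M$, put
\[
\alpha\frown\psi=\psi(\alpha_{\geq k-l})\,\alpha_{\leq k-l}\in C_{k-l}(\alpha;M),
\]
read as zero when $l>k$. Put also $\partial\alpha\frown\psi=\sum_\beta[\beta:\alpha]\,\beta\frown\psi|_\beta$. The next formula is classical; we verify it to fix the signs.

\begin{lemma}[Leibniz rule]\label{leibniz}
We have $\partial(\alpha\frown\psi)=\partial\alpha\frown\psi+(-1)^{k-l}\alpha\frown\delta\psi$.
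\end{lemma}

\begin{proof}
Write $\alpha=[0,\dots,k]$ and $m=k-l$. If $m\leq0$, all terms have negative degree and vanish. Otherwise
\begin{align*}
\partial\alpha\frown\psi&=\sum_{i=0}^{m-1}(-1)^i\psi[m,\dots,k]\,[0,\dots,\hat\imath,\dots,m]\\
&\qquad+\sum_{i=m}^{k}(-1)^i\psi[m-1,\dots,\hat\imath,\dots,k]\,[0,\dots,m-1],\\
(-1)^m\alpha\frown\delta\psi&=-\sum_{i=m-1}^{k}(-1)^i\psi[m-1,\dots,\hat\imath,\dots,k]\,[0,\dots,m-1].
\end{align*}
On adding, the last two sums leave $(-1)^m\psi[m,\dots,k]\,[0,\dots,m-1]$, which completes the first sum to $\partial(\alpha\frown\psi)$.
\end{proof}

\subsubsection{Capping with all $k$-simplices}
For $\alpha\in X_k$, applying $\G(\alpha\geq\sigma)$ or $\F(\sigma\leq\alpha)$ at each face $\sigma$ of $\alpha$ defines maps
\[
e_\alpha\colon C_\bullet(\alpha;\G(\alpha))\to\bC_\bullet(X^{(k)};\G),
\qquad
e^\alpha\colon\bC^\bullet(X^{(k)};\F)\to C^\bullet(\alpha;\F(\alpha)).
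\]
They are chain maps because $\G$ and $\F$ are functors. Define
\begin{align*}
\Phi_k&\colon\bC^l(X;c_k)\to\bC_{k-l}(X^{(k)};\G),
&\Phi_k\phi&=\sum_{\alpha\in X_k}e_\alpha(\alpha\frown\phi_\alpha),\\
\Psi_k&\colon\bC^l(X^{(k)};\F)\to\bC_{k-l}(X;c^k),
&(\Psi_k\psi)_\alpha&=\alpha\frown e^\alpha\psi.
\end{align*}
By local finiteness, each coordinate of the output is a finite sum, and finitely supported cochains go to finite chains.

\begin{proposition}\label{defect}
For $k\geq0$ and $l$-cochains $\phi$ and $\psi$ as above,
\begin{align}
\partial\Phi_k\phi-(-1)^{k-l}\Phi_k\delta\phi&=\Phi_{k-1}(d\phi),\label{defect1}\\
\partial\Psi_k\psi-(-1)^{k-l}\Psi_k\delta\psi&=d\,\Psi_{k-1}(\psi|_{X^{(k-1)}}).\label{defect2}
\end{align}
\end{proposition}

\begin{proof}
For $\beta\in X_{k-1}$ we have $(d\phi)_\beta=\sum_\alpha[\beta:\alpha]\,\G(\alpha\geq\beta)\phi_\alpha|_\beta$. So by Lemma~\ref{leibniz} the left side of \eqref{defect1} is
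\[
\sum_{\alpha\in X_k}\sum_\beta[\beta:\alpha]\,e_\alpha(\beta\frown\phi_\alpha|_\beta)
=\sum_{\beta\in X_{k-1}}e_\beta(\beta\frown(d\phi)_\beta)=\Phi_{k-1}(d\phi).
\]
By the same lemma, the $\alpha$-component of the left side of \eqref{defect2} is
\[
\partial\alpha\frown e^\alpha\psi=\sum_\beta[\beta:\alpha]\,\F(\beta\leq\alpha)(\beta\frown e^\beta\psi),
\]
and this is the $\alpha$-component of the right side.
\end{proof}

\subsubsection{Relative caps}\label{relative}
For a full subcomplex $L$, let $L\vc$ be the full subcomplex on the vertices outside $L$. We call $L$ \emph{final} if, in every simplex of $X$, the vertices of $L\vc$ precede those of $L$. (In the language of \cite{WW}, $L\vc$ is before $L$.) The subcomplexes $\emptyset$ and $X$ are always final. For the rest of the paper we fix final subcomplexes $K\subset L$ and write
\[
P=(L,K),\qquad Q=(K\vc,L\vc).
\]

If $\alpha_{\geq m}\notin L$, then $\alpha_m\notin L$, and so $\alpha_{\leq m}\in L\vc$. Thus $\Phi_k$ and $\Psi_k$ send cochains vanishing on $L$ to chains supported on $L\vc$, and likewise for $K$. Since $\bC^\bullet(L,K)=\bC^\bullet(X,K)/\bC^\bullet(X,L)$, and similarly for skeleta, they induce maps
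\[
\Phi_k\colon\bC^l(P;c_k)\to\bC_{k-l}(Q^{(k)};\G),
\qquad
\Psi_k\colon\bC^l(P^{(k)};\F)\to\bC_{k-l}(Q;c^k),
\]
which again satisfy \eqref{defect1} and \eqref{defect2}. Composing with the inclusion $t_k\to c_k$ and the projection $c^k\to t^k$, respectively, gives
\[
\overline\Phi_k\colon\bC^l(P;t_k)\to\bC_{k-l}(Q^{(k)};\G),
\qquad
\overline\Psi_k\colon\bC^l(P^{(k)};\F)\to\bC_{k-l}(Q;t^k).
\]

\subsubsection{The fundamental class}\label{fundamental}
Write $\alpha^*$ for the cochain dual to a simplex $\alpha$. The \emph{fundamental class} $[X]\in H_n^{\lf}(X;h^n)$ is represented by the chain $\bar X$ whose coefficient at each $\alpha\in X_n$ is $\alpha^*\in h^n(\alpha)$. This is a cycle, since the coefficient of $\partial\bar X$ at $\sigma\in X_{n-1}$ is the class of $\sum_\alpha[\sigma:\alpha]\alpha^*=d\sigma^*$.

The cap products of \cite[\S2.5]{WW} combine the coefficient of a chain at a simplex with the value of a cochain on its back face, and place the result on its front face. For the chain $\bar X$ and $l$-cochains $\phi$ and $\psi$ with coefficients in $h_n^\G$ and $\F$, they read
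\begin{align*}
\bar X\frown\phi&=\sum_{\alpha\in X_n}\bigl(\G(\alpha\geq\alpha_{\leq n-l})\,\phi_\alpha(\alpha_{\geq n-l})\bigr)\,\alpha_{\leq n-l},\\
\bar X\frown\psi&=\sum_{\alpha\in X_n}\bigl[\F(\alpha_{\geq n-l}\leq\alpha)\,\psi(\alpha_{\geq n-l})\,\alpha^*\bigr]\,\alpha_{\leq n-l},
\end{align*}
where the square bracket denotes a class in $h^n_\F(\alpha_{\leq n-l})$. In other words, \emph{the two cap products with the fundamental class are $\overline\Phi_n$ and $\overline\Psi_n$.}

\section{Cohen--Macaulay Complexes}\label{cm}
In Section~\ref{cmskeleta} we express the CM condition in the form that the induction uses. In Section~\ref{cmconstant} we compare its two versions for constant coefficients.

\subsection{The CM condition and skeleta}\label{cmskeleta}

\begin{definition}
We say that $X$ is \emph{locally CM over the cosheaf $\G$ at $\sigma$} if $h_k^\G(\sigma)=0$ for $k\neq n$, and \emph{locally CM over the sheaf $\F$ at $\sigma$} if $h^k_\F(\sigma)=0$ for $k\neq n$. \emph{Locally CM over the ring $R$} refers to the first condition with $\G=R$. When no simplex is named, the condition is imposed at all of them.
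\end{definition}

\begin{lemma}\label{ses}
Let $0\leq k\leq n$. If $X$ is locally CM at $\sigma$ over $\G$, respectively $\F$, then
\[
0\to t_k\to c_k\xrightarrow{d}t_{k-1}\to0,
\qquad\text{respectively}\qquad
0\to t^{k-1}\xrightarrow{d}c^k\to t^k\to0,
\]
is exact at $\sigma$.
\end{lemma}

\begin{proof}
The cokernel of $c_k\to t_{k-1}$ is $h_{k-1}^\G$ and the kernel of $t^{k-1}\to c^k$ is $h^{k-1}_\F$. Exactness at the other terms is the definition of $t_k$ and $t^k$.
\end{proof}

\subsection{Constant coefficients}\label{cmconstant}

\begin{lemma}\label{constant}
If $X$ is locally CM over the ring $R$ at $\sigma$, then it is locally CM over the constant sheaf $R$ at $\sigma$.
\end{lemma}

\begin{proof}
Work with left modules. If $t_{k-1}(\sigma)$ is projective, then the first sequence of Lemma~\ref{ses} splits at $\sigma$, so $t_k(\sigma)$ is a summand of the free module $c_k(\sigma)$ and is projective too. As $t_{-1}=0$, all these sequences split. Hence $c_\bullet(\sigma)$ is the direct sum of a contractible complex and a module in degree $n$, and the same follows for $c^\bullet(\sigma)=\operatorname{Hom}_R(c_\bullet(\sigma),R)$.
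\end{proof}

\section{Duality for Cohen--Macaulay Complexes}\label{duality}
We prepare the inductive step in Section~\ref{step} and prove the theorem in Section~\ref{theorem}. By a \emph{quasi-isomorphism} we mean a map of complexes, possibly after regrading, that commutes with the differentials up to a sign in each degree and is bijective on homology.

\subsection{Passing from one skeleton to the next}\label{step}

\subsubsection{A form of the five lemma}

\begin{lemma}\label{ladder}
Let
\[
0\to A'\xrightarrow{i}A\xrightarrow{p}A''\to0
\qquad\text{and}\qquad
0\to B'\xrightarrow{j}B\xrightarrow{q}B''\to0
\]
be exact sequences of chain complexes. Let $f\colon A\to B$ and $g\colon A''\to B'$ be maps of graded modules, of degrees $0$ and $-1$, such that
\[
\partial f-f\partial=jgp.
\]
If two of the maps $fi$, $qf$ and $g$ are quasi-isomorphisms, then so is the third.
\end{lemma}

\begin{proof}
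Since $pi=0$ and $qj=0$, both $fi$ and $qf$ are chain maps. Since $\partial f-f\partial$ anticommutes with $\partial$, so does $g$, as $j$ is injective and $p$ is surjective. We obtain a ladder between the long exact sequences, with connecting maps $\Delta$:
\[
\begin{tikzcd}
H_m(A')\arrow[r,"i"]\arrow[d,"fi"]&H_m(A)\arrow[r,"p"]\arrow[d,"qf"]&H_m(A'')\arrow[r,"\Delta"]\arrow[d,"g"]&H_{m-1}(A')\arrow[d,"fi"]\\
H_m(B)\arrow[r,"q"]&H_m(B'')\arrow[r,"\Delta"]&H_{m-1}(B')\arrow[r,"j"]&H_{m-1}(B).
\end{tikzcd}
\]
The first square commutes. If $a\in A$ is a cycle, then $\partial fa=jgpa$, so $\Delta[qfa]=[gpa]$ and the second square commutes. If $pa$ is a cycle, then
\[
fi\,\Delta[pa]=[f\partial a]=[\partial fa-jgpa]=-[jgpa],
\]
so the third square commutes up to sign. Now apply the five lemma.
\end{proof}

\subsubsection{One layer of simplices}
Consecutive skeleta give exact sequences
\begin{gather}
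0\to\bC_\bullet(Q^{(k-1)};\G)\xrightarrow{j}\bC_\bullet(Q^{(k)};\G)\xrightarrow{q}\bC_k(Q;\G)\to0,\label{skel1}\\
0\to\bC^k(P;\F)\xrightarrow{i}\bC^\bullet(P^{(k)};\F)\xrightarrow{p}\bC^\bullet(P^{(k-1)};\F)\to0,\label{skel2}
\end{gather}
in which $\bC_k(Q;\G)$ and $\bC^k(P;\F)$ are complexes concentrated in one degree. The next lemma does not require the CM condition.

\begin{lemma}\label{top}
The maps
\[
q\Phi_k\colon\bC^\bullet(P;c_k)\to\bC_k(Q;\G)
\qquad\text{and}\qquad
\Psi_ki\colon\bC^k(P;\F)\to\bC_\bullet(Q;c^k)
\]
are quasi-isomorphisms.
\end{lemma}

\begin{proof}
Let $\alpha\in X_k$. As $L$ is final, $L\cap\alpha$ is empty or a face containing the last vertex $\alpha_k$, and $L\vc\cap\alpha$ is empty or a face containing the first vertex $\alpha_0$. The same holds for $K$. Contracting $\alpha$ linearly to these vertices shows that the inclusions
\begin{equation}\label{inclusions}
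P\cap\alpha_k\hookrightarrow P\cap\alpha
\qquad\text{and}\qquad
Q\cap\alpha_0\hookrightarrow Q\cap\alpha
\end{equation}
are homotopy equivalences of pairs. Moreover, $\alpha\in K\vc-L\vc$ exactly when $\alpha_k\in L-K$, and $\alpha\in L-K$ exactly when $\alpha_0\in K\vc-L\vc$. So we may identify
\[
\bC_k(Q;\G)=\bigodot_{\alpha\in X_k}C^0(P\cap\alpha_k;\G(\alpha)),
\qquad
\bC^k(P;\F)=\bigodot_{\alpha\in X_k}C_0(Q\cap\alpha_0;\F(\alpha)).
\]
Now $\alpha\frown\psi$ equals $\psi(\alpha_k)\alpha$ for a $0$-cochain $\psi$, and $\psi(\alpha)\alpha_0$ for a $k$-cochain. Hence, under these identifications and \eqref{regroup}, the maps $q\Phi_k$ and $\Psi_ki$ act on each $\alpha$-component as the maps induced by the first and second inclusions in \eqref{inclusions}. The lemma follows because $\bigodot$ is exact.
\end{proof}

\subsection{The CM Duality Theorem}\label{theorem}

\begin{theorem}[CM Duality]\label{main}
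Let $X$ be a locally finite oriented simplicial complex of dimension $n$, and let $K\subset L$ be final subcomplexes. Let $(\bH^*,\bH_*)$ be either $(H_c^*,H_*)$ or $(H^*,H_*^{\lf})$.
\begin{enumerate}
\item If $X$ is locally CM over a cosheaf $\G$ at every simplex of $L-K$, then
\[
[X]\frown-\colon\bH^l(L,K;h_n^\G)\to\bH_{n-l}(K\vc,L\vc;\G)
\]
is an isomorphism for all $l$.
\item If $X$ is locally CM over a sheaf $\F$ at every simplex of $K\vc-L\vc$, then
\[
[X]\frown-\colon\bH^l(L,K;\F)\to\bH_{n-l}(K\vc,L\vc;h^n_\F)
\]
is an isomorphism for all $l$.
\end{enumerate}
For $\G=R$ and $\F=R$ it suffices in both parts that $X$ be locally CM over the ring $R$ at the simplices named, and the maps are then isomorphisms of $R$-bimodules.
\end{theorem}

\begin{proof}
We show by induction on $k\leq n$ that $\overline\Phi_k$ is a quasi-isomorphism under the hypothesis of (1), and that $\overline\Psi_k$ is one under the hypothesis of (2). By \S\ref{fundamental}, the case $k=n$ is the theorem. For $k=-1$ all the complexes are zero.

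Let $0\leq k\leq n$. Regard every cochain complex as a chain complex by placing $\bC^l$ in degree $k-l$, with differential $(-1)^{k-l}\delta$. This changes neither cocycles nor coboundaries.

(1) Lemma~\ref{ses} gives an exact sequence
\[
0\to\bC^\bullet(P;t_k)\xrightarrow{i}\bC^\bullet(P;c_k)\xrightarrow{p=d}\bC^\bullet(P;t_{k-1})\to0.
\]
Take this as the first sequence in Lemma~\ref{ladder} and \eqref{skel1} as the second, with $f=\Phi_k$ and $g=\overline\Phi_{k-1}$. The identity $\partial f-f\partial=jgp$ is \eqref{defect1}. The map $g$ is a quasi-isomorphism by induction, and $qf$ is one by Lemma~\ref{top}. Hence so is $fi=\overline\Phi_k$.

(2) Lemma~\ref{ses} gives an exact sequence
\[
0\to\bC_\bullet(Q;t^{k-1})\xrightarrow{j=d}\bC_\bullet(Q;c^k)\xrightarrow{q}\bC_\bullet(Q;t^k)\to0.
\]
Take \eqref{skel2} as the first sequence in Lemma~\ref{ladder} and this as the second, with $f=\Psi_k$ and $g=\overline\Psi_{k-1}$. The identity $\partial f-f\partial=jgp$ is \eqref{defect2}. The map $g$ is a quasi-isomorphism by induction, and $fi$ is one by Lemma~\ref{top}. Hence so is $qf=\overline\Psi_k$.

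For constant coefficients, Lemma~\ref{constant} supplies the hypothesis of (2). The cap products are sums of structure maps of $\G$ or $\F$, so they respect whichever module structures the coefficients carry.
\end{proof}

Theorem~\ref{thmA} is the case of the pair $(X,\emptyset)$ with coefficients in $R$ and finite supports.

\begin{remark}\label{dictionary}
Let $L$ be a full subcomplex with $L\vc$ before $L$. The items of the theorem in \cite[\S4.2.3]{WW} are obtained from Theorem~\ref{main} as follows.
\[
\begin{array}{c|c|c|l|c}
\text{Item}&\text{Part}&\text{Pair}&\text{Isomorphism}&\text{CM needed on}\\ \hline
\text{1.a}&(1)&(L,\emptyset)&\bH^l(L;h_n^\G)\cong\bH_{n-l}(X,L\vc;\G)&L\\
\text{1.b}&(1)&(X,L)&\bH^l(X,L;h_n^\G)\cong\bH_{n-l}(L\vc;\G)&X-L\\
\text{2.a}&(2)&(X,L)&\bH^l(X,L;\F)\cong\bH_{n-l}(L\vc;h^n_\F)&L\vc\\
\text{2.b}&(2)&(L,\emptyset)&\bH^l(L;\F)\cong\bH_{n-l}(X,L\vc;h^n_\F)&X-L\vc
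\end{array}
\]
The two choices of supports give the subitems i and ii of each row. In 1.b and 2.b, the statement in \cite{WW} assumes the CM condition on all of $X$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.

\bibitem{Chenal} J. Chenal, \emph{A Poincar\'e--Lefschetz theorem for cellular cosheaves and an application to the tropical homology of orbifold toric varieties}, Ann. H. Lebesgue \textbf{8} (2025), 277--327.

\bibitem{Curry} J. Curry, \emph{Dualities between cellular sheaves and cosheaves}, arXiv:1607.06942.

\bibitem{Hatcher} A. Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem{LLLN} Y. Li, Z. Li, Z.-W. Liu and Q. T. Nguyen, \emph{Poincar\'e duality and multiplicative structures on quantum codes}, arXiv:2512.21922.

\bibitem{McCrory} C. McCrory, \emph{Zeeman's filtration of homology}, Trans. Amer. Math. Soc. \textbf{250} (1979), 147--166.

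\bibitem{WW} R. D. Wade and T. A. Wasserman, \emph{Duality for Cohen--Macaulay complexes through combinatorial sheaves}, arXiv:2405.05873.

\bibitem{Weil} A. Weil, \emph{Sur les th\'eor\`emes de de Rham}, Comment. Math. Helv. \textbf{26} (1952), 119--145.

\bibitem{Yanagawa} K. Yanagawa, \emph{Stanley--Reisner rings, sheaves, and Poincar\'e--Verdier duality}, arXiv:math/0301030.

\bibitem{Zeeman} E. C. Zeeman, \emph{Dihomology III. A generalization of the Poincar\'e duality for manifolds}, Proc. London Math. Soc. (3) \textbf{13} (1963), 155--183.

\end{thebibliography}

\end{document}
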